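\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\cT}{\mathcal{T}_{n,r,q}}
\newcommand{\tr}{^{\mathrm T}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}

\begin{document}

\title{A short proof of spectral supersaturation for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with chromatic number $r+1$. Let $\cT$ consist of the graphs formed by the Tur\'an graph $T_{n,r}$ and $q$ extra edges, and let $c(n,F)$ be the least number of copies of $F$ produced by one extra edge. Fang, Li, Lin and Ma proved that for large $n$ and $1\le q\le\delta_F\sqrt n$, an $n$-vertex graph whose spectral radius is at least that of some member of $\cT$ has at least $q\cdot c(n,F)$ copies of $F$, and that the graphs with the fewest copies lie in $\cT$. We give a short, self-contained proof of this theorem and of its companion for $q\le \delta_F n$. Both follow from one comparison of the host graph with a suitable member of $\cT$. The proof does not use the removal lemma, and it needs no separate treatment of vertices of small degree.
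\end{abstract}

\section{Introduction}

How many copies of a graph $F$ must appear once the number of edges passes the Tur\'an number of $F$? This is the supersaturation problem. It began with the work of Rademacher and Erd\H{o}s \cite{Erd62} on triangles. For cliques, see Lov\'asz and Simonovits \cite{LS83} and Reiher \cite{Rei}.

We call $F$ {\it color-critical} if $\chi(F-e)<\chi(F)$ for some edge $e$. Throughout the paper, $F$ is a fixed color-critical graph with $f$ vertices and $\chi(F)=r+1\ge3$, and $N_F(G)$ counts the copies of $F$ in $G$. Simonovits \cite{Sim} showed that for large $n$, the $r$-partite Tur\'an graph $T_{n,r}$ is the only $F$-free graph on $n$ vertices with the maximum number of edges. Write $\cT$ for the set of graphs formed by $T_{n,r}$ and $q$ extra edges, and $c(n,F)$ for the minimum of $N_F$ on $\mathcal T_{n,r,1}$. The counting version of his theorem reads as follows.

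\begin{thm}[Mubayi \cite{Mub}, Pikhurko--Yilma \cite{PY}]\label{thm-edge}
For some $\delta_F>0$, all large $n$ and all $1\le q\le\delta_Fn$, every $n$-vertex graph $G$ with $e(G)=e(T_{n,r})+q$ has $N_F(G)\ge q\cdot c(n,F)$, and those with the fewest copies of $F$ lie in $\cT$.
\end{thm}

In the spectral setting, the number of edges is replaced by the largest adjacency eigenvalue $\lambda(G)$. Nikiforov \cite{NikSat} obtained the spectral form of Simonovits' theorem, and Bollob\'as and Nikiforov \cite{BN} bounded the number of cliques in terms of $\lambda(G)$. Ning and Zhai \cite{NZ} proved a spectral Rademacher theorem and asked for a spectral counterpart of Mubayi's result.

Fang, Li, Lin and Ma \cite{FLLM} answered this question with Theorems \ref{thm-Y} and \ref{thm-Z} below. The best constant in Theorem \ref{thm-Y} has since been found by Chen and Li \cite{CL} for cliques and odd cycles, and by Wu and Lu \cite{WL} for cliques with $r\ge3$. Both of these papers take structural results of \cite{FLLM} as input. Our aim is to prove the two theorems by a short argument from first principles.

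\subsection{Main results}

\begin{thm}[Fang--Li--Lin--Ma \cite{FLLM}]\label{thm-Y}
For some $\delta_F>0$, all large $n$ and all $1\le q\le\delta_F\sqrt n$, every $n$-vertex graph $G$ with
\[ \lambda(G)\ge\min_{H\in\cT}\lambda(H) \]
has $N_F(G)\ge q\cdot c(n,F)$. Among these graphs, those with the fewest copies of $F$ lie in $\cT$.
\end{thm}

The companion theorem replaces the minimum by the maximum and allows $q$ to be linear in $n$.

\begin{defn}
Put $\Lambda_{n,r,q}:=\max_{H\in\cT}\lambda(H)$. Let $L_{n,r,q}$ be the member of $\cT$ whose extra edges lie in a smallest part and form a triangle if $q=3$, and a star if $q\ne3$.
\end{defn}

\begin{thm}[Fang--Li--Lin--Ma \cite{FLLM}]\label{thm-Z}
For some $\delta_F>0$, all large $n$ and all $0\le q\le\delta_Fn$, every $n$-vertex graph $G\ne L_{n,r,q}$ with $\lambda(G)\ge\Lambda_{n,r,q}$ has $N_F(G)\ge\big(q+1-O_F(\frac{q+1}{n})\big)\,c(n,F)$.
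\end{thm}

We derive both from the next statement, which leaves some room below $\Lambda_{n,r,q}$.

\begin{thm}\label{thm-main}
For some $\delta_F>0$, all large $n$ and all $0\le q\le\delta_Fn$, every $n$-vertex graph $G\notin\cT$ with
\begin{equation}\label{eq-hyp}
\lambda(G)\ge\Lambda_{n,r,q}-\frac1{2n}
\end{equation}
has $N_F(G)\ge\big(q+1-O_F(\frac{q+1}{n})\big)\,c(n,F)$.
\end{thm}

The spectral radius varies by only $O(q^2/n^2)$ on $\cT$. This is less than $\frac1{2n}$ when $q$ is a small multiple of $\sqrt n$, which explains the range in Theorem \ref{thm-Y}.

\subsection{Proof ingredients}\label{sec-ingredients}

Statements containing $o(\cdot)$ refer to an arbitrary sequence of instances with $n\to\infty$. Estimates are uniform over the vertices, and the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $F$. It suffices to prove Theorems \ref{thm-Z} and \ref{thm-main} for $q=o(n)$, and Theorem \ref{thm-Y} for $q=o(\sqrt n)$. Indeed, if no $\delta_F$ worked, there would be a sequence of counterexamples of this kind.

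Consider a partition $V(G)=V_1\cup\dots\cup V_r$ with part sizes $n_1\ge\dots\ge n_r$, and let $K$ be the complete $r$-partite graph on these parts. We use the following notation.
\begin{itemize}
\item $B:=E(G)\setminus E(K)$ is the set of {\it class-edges}. Its size is $b$ and its maximum degree is $\Delta$.
\item $M:=E(K)\setminus E(G)$ is the set of {\it missing edges}. Its size is $m$.
\item $s:=\frac12\sum_i|n_i-t_i|$ is the {\it imbalance}, where $t_1\ge\dots\ge t_r$ are the part sizes of $T_{n,r}$.
\end{itemize}
The partition is {\it near-Tur\'an} if $\Delta=o(n)$, $s=o(n)$ and $m=o(n^2)$. In that case $b\le\Delta n=o(n^2)$.

If $e(G)\ge e(T_{n,r})+q$, then counting edges gives $m+e(T_{n,r})-e(K)\le b-q$. So every defect has to be paid for by a class-edge beyond the first $q$. Our main ingredient says that the spectral hypothesis has the same effect, up to a constant factor.

\begin{thm}\label{first-key}
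Let $q=o(n)$, and let $G$ satisfy \eqref{eq-hyp}. For a near-Tur\'an partition of $G$ and large $n$,
\[ m+s\le10(b-q). \]
\end{thm}

The second ingredient supplies the partition. A {\it max-cut partition} is one that minimizes $b$.

\begin{thm}\label{second-key}
If $\lambda(G)\ge(1-\frac1r-o(1))n$ and $N_F(G)=o(n^{f-1})$, then every max-cut partition of $G$ is near-Tur\'an.
\end{thm}

The saving comes from the weak hypothesis of Theorem \ref{first-key}. The spectral estimates of \cite{FLLM} require $b$ and $m$ to be at most a small multiple of $n$. To reach that situation, one has to identify and eliminate several sets of exceptional vertices. Theorem \ref{first-key} tolerates $o(n^2)$ edits, and even isolated vertices, because of the averaging argument in Claim \ref{cl-missing}. It also compares $G$ directly with a member of $\cT$, so no expansion of $\lambda(G)$ is needed.

Several of our tools come from earlier work. The double-eigenvector identity behind Theorem \ref{first-key} goes back to Rowlinson \cite{Row}, and it is used for another purpose in \cite[Appendix A]{FLLM}. Lemma \ref{lem-count} and the bound on $\Delta$ follow arguments of Mubayi \cite{Mub} and of Pikhurko and Yilma \cite[Lemmas 3.3 and 3.4]{PY}. Their clique versions, and the formula \eqref{eq-parts}, also appear in \cite{WL}. The rest of Theorem \ref{second-key} is essentially \cite[Theorem 2.8]{FLLM}, which is deduced there from the removal lemma and Nikiforov's stability theorem \cite{NikStab} (see \cite{LP} for a short proof of the latter). We prove it instead by a weighted form of F\"uredi's argument \cite{Fur}, which rests on Erd\H{o}s' degree majorization \cite{Erd70}. For stability without the removal lemma in the edge setting, see \cite{BBC}. The only results that we use without proof are the Perron--Frobenius theorem and standard linear algebra.

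\medskip
Section \ref{sec-pre} contains two elementary estimates. Theorems \ref{first-key} and \ref{second-key} are proved in Sections \ref{sec-first} and \ref{sec-second}, and the main results in Section \ref{sec-main}. Section \ref{sec-app} gives an application.

\section{Preliminaries}\label{sec-pre}

Put $\rho:=1-\frac1r\ge\frac12$. A graph, its edge set and its adjacency matrix are denoted by the same letter. For a vector $\x$ and a vertex set $U$, let $x(U):=\sum_{v\in U}x_v$.

To {\it balance} a partition means to move $s$ vertices from the parts with $n_i>t_i$ to the parts with $n_j<t_j$, so that the new parts $U_1,\dots,U_r$ have sizes $t_1,\dots,t_r$. Any prescribed set of at most $\lfloor n/r\rfloor$ vertices can be left in place. We write $T$ for the Tur\'an graph with parts $U_1,\dots,U_r$.

We first count copies of $F$. If $e$ is a pair inside a part of $T$, then every copy of $F$ in $T+e$ contains $e$. Conversely, take $uv\in E(F)$ and a proper $r$-coloring of $F-uv$. The vertices $u$ and $v$ have the same color, so we may map $uv$ to $e$ and the color classes into the parts of $T$. Hence $c(n,F)=\Theta(n^{f-2})$.

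\begin{lem}\label{lem-count}
There is $C=C(F)$ such that for large $n$ and any partition of an $n$-vertex graph $G$,
\[ N_F(G)\ge\Big(b-C\,\frac{bs+m\Delta}{n}\Big)\,c(n,F). \]
\end{lem}

\begin{proof}
Given $e\in B$, balance the partition without moving the ends of $e$. Then $T+e$ has at least $c(n,F)$ copies of $F$. Only $O(sn^{f-3})$ of them contain a moved vertex, and the others lie in $K+e$. So $K+B$ has at least $b\,c(n,F)-O(bsn^{f-3})$ copies of $F$ with exactly one class-edge.

Such a copy lies in $G$ unless it also contains a missing edge. Among the pairs in $B\times M$, at most $2m\Delta$ share a vertex, and each of these lies in $O(n^{f-3})$ copies. At most $mb\le m\Delta n$ pairs are disjoint, and each of these lies in $O(n^{f-4})$ copies. Thus we lose $O(m\Delta n^{f-3})$ copies.
\end{proof}

By a {\it Perron vector} of $G$ we mean a nonnegative eigenvector $\x$ for $\lambda=\lambda(G)$, scaled so that
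\[ \textstyle\sum_vx_v=n. \]
All host graphs below have $\lambda\ge n/3$, and hence $0\le x_v\le n/\lambda\le3$ for every $v$. Since $G=K+B-M$, the eigenvalue equation at $v\in V_i$ is
\begin{equation}\label{eq-eigen}
\lambda x_v=n-x(V_i)+(B\x)_v-(M\x)_v .
\end{equation}
Summing over $v\in V_i$ gives $(\lambda+n_i)\,x(V_i)=nn_i+O(b+m)$, that is,
\begin{equation}\label{eq-parts}
x(V_i)=\frac{nn_i}{\lambda+n_i}+O\Big(\frac{b+m}{n}\Big).
\end{equation}

\begin{lem}\label{lem-flat}
Let $q=o(n)$, and let $H\in\cT$ have Perron vector $\y$. Then $y_v=1+O(\frac{q+1}{n})$ for every $v$, and $\lambda(H)\ge\Lambda_{n,r,q}-O(q^2/n^2)$.
\end{lem}

\begin{proof}
Write $H=T+Q$ with $|Q|=q$. All degrees of $H$ are $\rho n+O(q+1)$, and so is $\lambda(H)$. Now \eqref{eq-parts} gives $y(U_i)=\frac nr+O(q+1)$, and \eqref{eq-eigen} gives the estimate on $y_v$.

Let $T+Q'$ attain $\Lambda_{n,r,q}$, with Perron vector $\z$. By the estimate just proved, $\z\tr Q\z$ and $\z\tr Q'\z$ are both $2q+O(q^2/n)$. Since $\z\tr\z\ge n$, the Rayleigh quotient of $\z$ in $H$ is $\Lambda_{n,r,q}+O(q^2/n^2)$.
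\end{proof}

\section{Comparison of spectral radii: Proof of Theorem \ref{first-key}}\label{sec-first}

\begin{proof}[{\bf Proof of Theorem \ref{first-key}}]
Choose a set $Q$ of $q$ pairs inside the parts, with $Q\subseteq B$ if $b\ge q$ and $Q\supseteq B$ if $b<q$. Balance the partition without moving any end of a pair of $Q$. Then $H:=T+Q$ belongs to $\cT$. Put
\[ P:=B\setminus Q,\qquad D:=M\cup(Q\setminus B), \]
so that $G-H=P-D-(T-K)$ as matrices.

Let $\x$ and $\y$ be Perron vectors of $G$ and $H$, and write $\lambda=\lambda(G)$, $X_i=x(V_i)$ and $Y_i=y(U_i)$. Lemma \ref{lem-flat} gives $y_v=1+o(1)$ for all $v$, so $\x\tr\y=(1+o(1))n$. By \eqref{eq-hyp},
\begin{equation}\label{eq-double}
-\tfrac12-o(1)\le\big(\lambda-\lambda(H)\big)\,\x\tr\y=\x\tr P\y-\x\tr D\y-\x\tr(T-K)\y .
\end{equation}
As $x_v\le3$, we have $\x\tr P\y\le(6+o(1))|P|$. It remains to bound the other two terms. Note that $\lambda=(\rho+o(1))n$, by \eqref{eq-hyp} and because $G$ has maximum degree at most $n-n_r+\Delta$. Hence $X_i=\frac nr+o(n)$ by \eqref{eq-parts}.

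\begin{claim}\label{cl-missing}
We have $\x\tr D\y\ge(\frac23-o(1))|D|$.
\end{claim}

\begin{proof}[Proof of claim]
Let $d_v$ be the degree of $v$ in $D$, and put $\sigma:=\sum_vd_vx_v=\sum_v(D\x)_v$. Since $M\subseteq D$, equation \eqref{eq-eigen} gives $\lambda x_v+(D\x)_v\ge(\rho-o(1))n$ for every $v$. Multiply this by $d_v$ and sum over $v$. As $d_v\le n$, we get
\[ (\lambda+n)\,\sigma\ge2|D|\,(\rho-o(1))n. \]
The claim follows, since $\x\tr D\y=(1+o(1))\sigma$ and $\frac{2\rho}{1+\rho}\ge\frac23$.
\end{proof}

\begin{claim}\label{cl-balance}
We have $\x\tr(T-K)\y\ge(1-o(1))s-o(|P|+|D|)$.
\end{claim}

\begin{proof}[Proof of claim]
Since $\x\tr T\y=n^2-\sum_ix(U_i)Y_i$ and $\x\tr K\y=n^2-\sum_iX_i\,y(V_i)$,
\[ \x\tr(T-K)\y=\sum_iX_i\big(y(V_i)-y(U_i)\big)+\sum_iY_i\big(x(V_i)-x(U_i)\big). \]
Only the $s$ moved vertices contribute to the right-hand side. A vertex $u$ moved from $V_i$ to $U_j$ contributes
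\[ y_u(X_i-X_j)+x_u(Y_i-Y_j). \]
Here $n_i\ge t_i+1\ge t_j\ge n_j+1$, so $i<j$. Therefore $t_i\ge t_j$ and $n_i-n_j\ge2$. Applying \eqref{eq-parts} to $H$ gives $Y_i-Y_j\ge-O(q/n)=-o(1)$. Applying it to $G$, and using $b+m\le q+|P|+|D|$, gives
\[ X_i-X_j=\frac{n\lambda\,(n_i-n_j)}{(\lambda+n_i)(\lambda+n_j)}+O\Big(\frac{b+m}{n}\Big)\ge2\rho-o(1)-O\Big(\frac{|P|+|D|}{n}\Big). \]
So $u$ contributes at least $1-o(1)-O(\frac{|P|+|D|}{n})$. Now sum over the $s=o(n)$ moved vertices.
\end{proof}

Substituting the three bounds into \eqref{eq-double} yields
\[ \big(\tfrac23-o(1)\big)\big(|D|+s\big)\le(6+o(1))|P|+\tfrac12+o(1). \]
For large $n$ this gives $|D|+s<10|P|+1$, and so $|D|+s\le10|P|$ by integrality. If $b<q$, then $P$ is empty and $D$ is not, which is impossible. Hence $b\ge q$, so that $|P|=b-q$ and $|D|=m$.
\end{proof}

\section{Finding a near-Tur\'an partition: Proof of Theorem \ref{second-key}}\label{sec-second}

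Give the vertices of $G$ nonnegative weights $x_v$ with sum $n$. For $U\subseteq V(G)$, let $\kappa_j(U)$ be the sum of $x_{v_1}\cdots x_{v_j}$ over all ordered $j$-cliques $(v_1,\dots,v_j)$ in $U$. Write $N_U(v)$ for the set of neighbors of $v$ in $U$. The next lemma is F\"uredi's inequality \cite{Fur}, with weights and with a few cliques allowed.

\begin{lem}\label{lem-major}
Fix $j\ge1$. If $\kappa_{j+1}(U)=o(n^{j+1})$, then $U$ can be partitioned into sets $W_1,\dots,W_j$, possibly empty, such that
\[ \kappa_2(U)+\sum_i\kappa_2(W_i)\le x(U)^2-\sum_ix(W_i)^2+o(n^2). \]
\end{lem}

\begin{proof}
We use induction on $j$. For $j=1$, take $W_1=U$. Let $j\ge2$, and choose a positive $\varepsilon=o(1)$ with
\[ \sum_{v\in U}x_v\,\kappa_j(N_U(v))=\kappa_{j+1}(U)\le\varepsilon^2n^{j+1}. \]
Call $v\in U$ {\it good} if $\kappa_j(N_U(v))\le\varepsilon n^j$. The other vertices of $U$ have total weight at most $\varepsilon n$. Let $W$ be a heaviest set of the form $N_U(v)$ with $v$ good, or $W=\varnothing$ if no vertex is good. With $W_1:=U\setminus W$,
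\[ \kappa_2(U)+\kappa_2(W_1)-\kappa_2(W)=2\sum_{v\in W_1}x_v\,x(N_U(v))\le2x(W_1)x(W)+2\varepsilon n^2. \]
Here $2x(W_1)x(W)=x(U)^2-x(W_1)^2-x(W)^2$. Since $\kappa_j(W)=o(n^j)$, the induction hypothesis partitions $W$ into $W_2,\dots,W_j$. Adding its inequality to the one above completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{second-key}}]
We first recall why $G$ has $o(n^{r+1})$ copies of $K_{r+1}$ (cf.\ \cite{ES}). For a graph $J$, let $t(J)$ be the probability that a random map $V(J)\to V(G)$ sends edges to edges. If $J'$ arises from $J$ by duplicating a vertex, then $t(J')\ge t(J)^2$, by conditioning on the images of the other vertices and applying the Cauchy--Schwarz inequality. Fewer than $f$ duplications turn $K_{r+1}$ into a graph containing $F$. Hence $t(K_{r+1})^{2^f}\le t(F)=o(1)$.

Now let the weights be given by a Perron vector $\x$ of $G$, and put $V=V(G)$. Since $x_v\le3$, we have $\kappa_{r+1}(V)=o(n^{r+1})$. Moreover,
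\[ \kappa_2(V)=\lambda\sum_vx_v^2=\lambda n+\lambda\sum_v(x_v-1)^2. \]
Apply Lemma \ref{lem-major} with $j=r$. As $\sum_ix(W_i)^2\ge n^2/r$, we obtain
\[ \lambda n+\lambda\sum_v(x_v-1)^2+\sum_i\kappa_2(W_i)\le\rho n^2+o(n^2). \]
The first term is at least $\rho n^2-o(n^2)$, so the other two are $o(n^2)$. In particular $\sum_v|x_v-1|=o(n)$, and therefore $\kappa_2(U)=2e(G[U])+o(n^2)$ for every $U\subseteq V$. It follows that $2e(G)=\rho n^2+o(n^2)$ and $\sum_ie(G[W_i])=o(n^2)$.

A max-cut partition $V_1,\dots,V_r$ thus has $b=o(n^2)$. The identity
\[ 2e(G)=\rho n^2-\sum_i\Big(n_i-\frac nr\Big)^2+2b-2m \]
then shows that $m=o(n^2)$ and $s=o(n)$.

Finally, let $v$ have $\Delta$ neighbors in its own part. By the max-cut property, $v$ has at least $\Delta$ neighbors in every part. As $F$ is color-critical, $F-w$ has a proper $r$-coloring for some vertex $w$. Map $w$ to $v$, and the $i$th color class into $N_{V_i}(v)$ for each $i$. There are at least $\Delta^{f-1}$ such maps. Of these, $O(n^{f-2})$ are not injective, $O(mn^{f-3})$ send an edge of $F-w$ to a missing edge, and the rest embed $F$ in $G$. Hence $\Delta^{f-1}=o(n^{f-1})$, and so $\Delta=o(n)$.
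\end{proof}

\section{Proofs of main results}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-main}}

Let $q=o(n)$, and let $G\notin\cT$ satisfy \eqref{eq-hyp}. We may assume that $N_F(G)\le(q+1)\,c(n,F)=o(n^{f-1})$. Since $\Lambda_{n,r,q}\ge\rho n-1$, Theorem \ref{second-key} gives a near-Tur\'an partition of $G$. Put $k:=b-q$. By Theorem \ref{first-key}, we have $m+s\le10k$. If $k=0$, then $m=s=0$ and $G\in\cT$. So $k\ge1$.

We apply Lemma \ref{lem-count} twice. Since $m\le10b$ and $s,\Delta=o(n)$, it gives $N_F(G)\ge(1-o(1))\,b\,c(n,F)$. Hence $b\le2(q+1)$. Since $\Delta\le b$, we now have $bs+m\Delta\le b(m+s)\le20(q+1)k$, and the lemma gives
\[ \frac{N_F(G)}{c(n,F)}\ge q+k\Big(1-\frac{20C(q+1)}{n}\Big)\ge q+1-\frac{20C(q+1)}{n}. \]
This is the required bound. \qed

\subsection{Proof of Theorem \ref{thm-Y}}

Let $q=o(\sqrt n)$, and let $G$ satisfy the hypothesis. By Lemma \ref{lem-flat}, $G$ satisfies \eqref{eq-hyp}. If $G\in\cT$, then $N_F(G)\ge q\cdot c(n,F)$ by Lemma \ref{lem-count} with $m=s=0$. If $G\notin\cT$, then $N_F(G)\ge(q+1-o(1))\,c(n,F)$ by Theorem \ref{thm-main}. This proves the lower bound.

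Now choose a part of $T_{n,r}$ in which one extra edge creates exactly $c(n,F)$ copies of $F$, and add a matching of size $q$ to it. The resulting graph lies in $\cT$, so it satisfies the hypothesis. It has $q\cdot c(n,F)+O(q^2n^{f-4})=(q+o(1))\,c(n,F)$ copies of $F$. Hence no graph outside $\cT$ minimizes $N_F$. \qed

\subsection{Proof of Theorem \ref{thm-Z}}

Theorem \ref{thm-main} covers every $G\notin\cT$, so Theorem \ref{thm-Z} follows once the maximizer in $\cT$ is identified. This was done in \cite[Theorem 1.4]{FLLM} for $q\le\frac n{100r}$. We include a short proof for the range that we need. Expansions similar to \eqref{eq-second} appear in \cite{CL,WL}, and \cite{WL} also singles out the star by counting disjoint pairs of edges.

\begin{lem}\label{lem-max}
For $q=o(n)$ and large $n$, the only member of $\cT$ attaining $\Lambda_{n,r,q}$ is $L_{n,r,q}$.
\end{lem}

\begin{proof}
We may assume $q\ge1$. Let $T=T_{n,r}$ have spectral radius $\lambda_0$ and Perron vector $\z$. By \eqref{eq-eigen} and \eqref{eq-parts}, we have $z_v=n/(\lambda_0+t_i)=1+O(1/n)$ for $v\in U_i$. Let $T+Q\in\cT$ have spectral radius $\mu$ and Perron vector $\y$, and let $d_v$ be the degree of $v$ in $Q$. Then
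\begin{equation}\label{eq-yz}
(\mu-\lambda_0)\,\z\tr\y=\z\tr Q\y .
\end{equation}
Hence $\mu-\lambda_0=O(q/n)$, and $y(U_i)=z(U_i)+O(q/n)$ by \eqref{eq-parts}. Subtracting the equations \eqref{eq-eigen} for $\y$ and $\z$ gives
\[ \lambda_0(y_v-z_v)=(Q\y)_v+O(q/n). \]
In particular $y_u=1+O(\frac{d_u+1}{n})$ for all $u$. As $\sum_ud_u=2q$, this yields $(Q\y)_v=d_v+O(q/n)$, and so $y_v=z_v+d_v/\lambda_0+O(q/n^2)$. Note also that $\sum_vd_v^2=q^2+q-2p$, where $p$ is the number of pairs of disjoint edges in $Q$. Substituting into \eqref{eq-yz}, we get
\begin{equation}\label{eq-second}
(\mu-\lambda_0)\,\z\tr\z=\z\tr Q\z+\frac{q^2+q-2p}{\lambda_0}+O\Big(\frac{q^2}{n^2}\Big).
\end{equation}

A star in a smallest part maximizes both main terms. If $Q$ has two disjoint edges, then at most four other edges meet both of them. So $p\ge\max\{1,q-5\}\ge q/6$, and the second term loses $\Omega(q/n)$. Otherwise $Q$ is a star or a triangle in a single part. If that part is not a smallest one, then the first term loses $\Omega(q/n)$. Either loss exceeds the error term. Thus a maximizing $Q$ is a star or a triangle in a smallest part.

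It remains to exclude the star when $q=3$. By \eqref{eq-eigen}, its leaves have equal entries in $\y$ and its center has a different one. Write these four entries as $a-h,a-h,a-h,a+3h$, where $h\ne0$. Replace them by $a+h,a+h,a+h,a-3h$, and replace the star by the triangle on its leaves. This preserves $\y\tr\y$ and the sums $y(U_i)$, and hence $\y\tr T\y$. It raises $\y\tr Q\y$ from $6(a+h)^2-24h^2$ to $6(a+h)^2$. So the triangle gives the larger spectral radius.
\end{proof}

\section{An application}\label{sec-app}

Let $T_{n,r,q}$ be the member of $\cT$ whose extra edges form a star in a largest part. The following result is \cite[Theorem 7.2]{FLLM}, where it settles a conjecture of Li, Lu and Peng \cite{LLP}. It also follows directly from Theorem \ref{thm-main}.

\begin{thm}
For some $\delta_F>0$, all large $n$ and all $1\le q\le\delta_Fn$, every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda(T_{n,r,q})$ has $N_F(G)\ge q\cdot c(n,F)$.
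\end{thm}

\begin{proof}
Let $q=o(n)$. Both $T_{n,r,q}$ and $L_{n,r,q}$ have $p=0$ and $\z\tr Q\z=2q+O(q/n)$. By \eqref{eq-second}, their spectral radii differ by $o(1/n)$, so $G$ satisfies \eqref{eq-hyp}. By Theorem \ref{thm-main}, either $G\in\cT$ or $N_F(G)\ge(q+1-o(1))\,c(n,F)$. The bound holds in both cases.
\end{proof}

\end{document}
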